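\documentclass[a4paper, 12pt]{amsart}

\usepackage{amsmath, amsfonts, amssymb, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\aut}{\operatorname{Aut}}
\newcommand{\N}{\mathcal{N}}

\begin{document}

\title[Canonical orbital digraphs]{\bf Canonical orbital digraphs of primitive groups: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{20 B 15; 05 C 25}


\begin{abstract}
An {\em orbital digraph} of a group of permutations of $\Omega$ has the points of $\Omega$ for its vertices and one orbit of ordered pairs for its arcs. It is {\em canonical} if it is locally finite, has connectivity one, and has no lobe with more than one end.

S.~M.~Smith, building on work of R.~G.~M\"oller, proved that a primitive group with finite suborbits and more than one end has a canonical orbital digraph, and that this digraph is essentially unique.

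We give a short, self-contained proof. We take a nested family of cuts, and show that two points separated by as few of them as possible determine an orbital digraph with connectivity one. The number of lobes at a vertex of such a digraph is less than every non-trivial subdegree. This one inequality leads to both existence and uniqueness, without structure trees or fixed-point theorems.
\end{abstract}

\maketitle

\section{Preliminaries}

Permutations act on the right. We write $G_\alpha$ for the stabiliser of a point and $G_{\{\Sigma\}}$ for the setwise stabiliser of $\Sigma$. The orbits of $G_\alpha$ are the {\em suborbits} of $G$, and their sizes are its {\em subdegrees}. A transitive group is {\em primitive} if it preserves no equivalence relation except equality and the universal one, or equivalently if its point stabilisers are maximal subgroups. It is {\em regular} if these stabilisers act trivially.

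We shall need two familiar facts. A regular primitive group has prime order, since it has no proper non-trivial subgroup. In a primitive group that is not regular, $G_\alpha$ fixes no point $\beta \neq \alpha$. Otherwise $G_\alpha = G_\beta$ by maximality, and the relation of having equal stabilisers would be universal.

{\em From now on $G$ is a primitive group of permutations of a set $\Omega$, and all its subdegrees are finite.} We allow $\Omega$ to be finite, provided it has at least two points.

An {\em edge} of a digraph is an unordered pair of vertices joined by an arc. Paths, cycles, components and distances refer to edges, and a path repeats no vertex. A digraph $\Gamma$ is {\em primitive} if $\aut \Gamma$ is primitive on its vertex set $V\Gamma$, and {\em automorphism-regular} if $\aut \Gamma$ is regular there. The {\em orbital digraphs} of $G$ are the digraphs $(\Omega, (\alpha,\beta)^G)$ with $\alpha \neq \beta$. They are connected because $G$ is primitive, and locally finite because its subdegrees are finite.

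A vertex $\gamma$ of a connected digraph $\Gamma$ {\em separates} two other vertices if they lie in different components of $\Gamma \setminus \{\gamma\}$. In that case $\gamma$ is a {\em cut vertex}, and $\Gamma$ has {\em connectivity one}. A {\em lobe}, or block, is a maximal connected subdigraph with no cut vertex of its own. We use the following textbook properties (see \cite[\S 3.1]{diestel}), which do not depend on $\Gamma$ being finite.
\begin{itemize}
\item The lobes partition the edges, and two edges belong to the same lobe precisely when they lie on a common cycle. Distinct lobes share at most one vertex.
\item Joining each lobe to its vertices produces a tree $T$. A vertex separates two others precisely when it lies between them in $T$.
\item Consequently the vertex sets of the lobes are the maximal sets in which no two members are separated by a vertex of $\Gamma$.
\end{itemize}

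If $\Gamma$ is an orbital digraph of $G$, then each vertex lies in the same finite number $m(\Gamma)$ of lobes, and connectivity one means that $m(\Gamma) \geq 2$. As $G$ is transitive on arcs, it is transitive on lobes, and the stabiliser of a lobe is transitive on the arcs of that lobe.

Nothing beyond this section is assumed in the proofs of existence and uniqueness. The citations that accompany them are for attribution only.

\section{Ends and cuts}

Let $\Gamma$ be a connected locally finite digraph. For $A \subseteq V\Gamma$, write $A^c$ for the complement of $A$, and $\delta A$ for the set of edges between $A$ and $A^c$. We call $A$ a {\em cut} if $A$ and $A^c$ are infinite and $\delta A$ is finite. The digraph has {\em more than one end} if deleting some finite set of vertices leaves at least two infinite components. By local finiteness, this is the same as having a cut.

For a cut $A$ and $r \geq 1$, let $n_r(A)$ be the number of pairs in $A \times A^c$ whose members are at distance $r$. This is finite, because both members are within distance $r$ of an edge of $\delta A$.

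\begin{lemma} \label{lemma:same_cuts}
All orbital digraphs of $G$ have the same cuts. If one of them, $\Gamma$, has connectivity one, then for each $\gamma \in \Omega$ every component of $\Gamma \setminus \{\gamma\}$ is a cut.
\end{lemma}

\begin{proof}
Let $\Gamma$ and $\Gamma'$ be orbital digraphs. All edges of $\Gamma'$ join points at the same distance $r$ in $\Gamma$. So if $A$ is a cut of $\Gamma$, at most $n_r(A)$ edges of $\Gamma'$ leave $A$.

If $\Gamma$ has connectivity one, then by transitivity every vertex is a cut vertex. In a finite component of $\Gamma \setminus \{\gamma\}$, a vertex farthest from $\gamma$ would not be a cut vertex. Hence the components, of which there are at least two, are all infinite. Only edges at $\gamma$ leave them.
\end{proof}

We may therefore speak of the {\em cuts of $G$}, and say that $G$ has {\em more than one end} if it has a cut.

The {\em corners} of two sets $A$ and $B$ are $A \cap B$, $A^c \cap B^c$, $A \setminus B$ and $B \setminus A$. The sets are {\em nested} if some corner is empty. The next theorem is a special case of Dunwoody's theorem \cite{dunwoody}, for which Kr\"on \cite{kron} has given a short proof. We prove it in full, so that no part of the difficulty is left in a reference, but the ideas are not ours. The finiteness argument is that of Thomassen and Woess \cite[Proposition 4.1]{thomassen_woess}, and the lexicographic minimisation is a variant of Bergman's \cite{bergman} (see also \cite{bowditch} and \cite[\S 5]{dicks}).

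\begin{thm} \label{thm:nested}
If $G$ has more than one end, then there is a non-empty family $\N$ of pairwise nested cuts, closed under $G$ and under complementation, such that for any $\alpha, \beta \in \Omega$ only finitely many members of $\N$ contain $\alpha$ and omit $\beta$.
\end{thm}

\begin{proof}
Work in a fixed orbital digraph. Call a cut $A$ {\em narrow} if $|\delta A|$ has its least possible value $k$. A narrow cut $A$ is connected. Indeed, each of its components contributes an edge to $\delta A$, so some component is infinite; that component is a cut, and fewer than $k$ edges leave it unless it is all of $A$. Likewise $A^c$ is connected.

Suppose that infinitely many narrow cuts contain $\alpha$ and omit $\beta$. Let $F$ be a largest set of edges that lies in $\delta A$ for infinitely many of these cuts $A$; of course $|F| \leq k$. Since $\delta A$ determines $A$ up to complementation, one of these cuts has $F \subsetneq \delta A$. Both its sides are connected, so some path from $\alpha$ to $\beta$ avoids $F$. Each of our cuts is left by an edge of this finite path, so one of its edges can be added to $F$, a contradiction. Thus only finitely many narrow cuts contain $\alpha$ and omit $\beta$.

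Now give each cut the {\em profile}
\[ n(A) := (n_1(A), n_2(A), n_3(A), \ldots), \]
which is unchanged by $G$ and by complementation. Order integer sequences lexicographically; this order is compatible with addition. For a fixed edge $e$, every narrow cut has an image $A$ under $G$ with $e \in \delta A$, so narrow cuts have only finitely many profiles. As $n_1(A) = |\delta A|$, the least of these is the least profile of any cut. Let $\N$ consist of the cuts that attain it. They are narrow, so only nestedness remains to be proved.

Let $A, B \in \N$. None of $A$, $A^c$, $B$, $B^c$ is the union of two finite corners. Hence, after replacing $B$ by $B^c$ if necessary, $A \cap B$ and $A^c \cap B^c$ are both infinite, and then $A \cap B$ and $A \cup B$ are cuts. Sorting pairs of points by the corners in which they lie gives
\[ n_r(A \cap B) + n_r(A \cup B) = n_r(A) + n_r(B) - 2e_r, \]
where $e_r$ counts the pairs in $(A \setminus B) \times (B \setminus A)$ at distance $r$. If some $e_r$ were positive, then $A \cap B$ or $A \cup B$ would have a smaller profile than $A$. So every $e_r$ is zero, and one of $A \setminus B$ and $B \setminus A$ is empty.
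\end{proof}

\section{The canonical orbital digraph}

An orbital digraph of $G$ is {\em canonical} if it has connectivity one and each of its lobes has at most one end. The existence theorem is the following.

\begin{thm} {\normalfont(\cite[Theorem 3.11]{smith:orbital})} \label{thm:existence}
If $G$ has more than one end, then it has a canonical orbital digraph $\Gamma$. This digraph is primitive. Its lobes are isomorphic to one another, have at least three vertices, and are primitive but not automorphism-regular. The stabiliser in $G$ of a lobe is primitive but not regular on the vertices of that lobe.
\end{thm}

Smith deduces this from the theorem of M\"oller \cite{moller} on primitive graphs, whose proof uses the structure trees of Dicks and Dunwoody \cite{dicks_dunwoody}. He also needs three further lemmas adapted from \cite{moller}, and his own analysis of digraphs with connectivity one \cite{smith:digraphs}. Later accounts \cite{moller_vonk, smith:structure} quote these results, and we know of no other route to them.

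Our proof consists of four lemmas. The first is M\"oller's \cite[Proposition 3]{moller}. The argument below, which builds no tree from the cuts, appears to be new.

\begin{lemma} \label{lemma:cut_vertex}
If $G$ has more than one end, then some orbital digraph of $G$ has connectivity one.
\end{lemma}

\begin{proof}
Take $\N$ from Theorem~\ref{thm:nested}, and let $\rho(\alpha,\beta)$ be the number of its members that contain $\alpha$ and omit $\beta$. This function is finite, symmetric and $G$-invariant. Lying in exactly the same members of $\N$ is a $G$-invariant equivalence relation that is not universal, so $\rho(\alpha,\beta) > 0$ whenever $\alpha \neq \beta$. Let $\Gamma$ be the orbital digraph of a pair at which $\rho$ takes its least positive value.

Fix distinct points $\gamma$ and $\mu$. Among the finitely many members of $\N$ that contain $\mu$ and omit $\gamma$, choose a maximal one, $B$. By nestedness and maximality, every member of $\N$ that omits $\gamma$ is either contained in $B$ or disjoint from $B$.

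Let $\alpha \in B$ and $\beta \notin B \cup \{\gamma\}$; such a point $\beta$ exists because $B^c$ is infinite. Then no member of $\N$ contains both $\alpha$ and $\beta$ but omits $\gamma$. Taking complements, none omits both $\alpha$ and $\beta$ but contains $\gamma$. If we sort the members counted by $\rho(\alpha,\beta)$ according to whether they contain $\gamma$, we therefore obtain
\[ \rho(\alpha,\beta) = \rho(\alpha,\gamma) + \rho(\gamma,\beta). \]
Both summands are positive, so $\alpha$ and $\beta$ are not adjacent in $\Gamma$. Thus no edge of $\Gamma \setminus \{\gamma\}$ leaves $B$, and $\gamma$ is a cut vertex.
\end{proof}

In the other three lemmas, $\Gamma$ is any orbital digraph of $G$ with connectivity one, $T$ is its tree of vertices and lobes, $\Lambda$ is a lobe, and $H := G_{\{\Lambda\}}$. Note that $\Omega$ is infinite, by Lemma~\ref{lemma:same_cuts}. The next lemma follows M\"oller and Smith; compare \cite[Lemma 3.6]{smith:orbital} and \cite[Lemma 2.1]{smith:digraphs}.

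\begin{lemma} \label{lemma:replace}
For distinct $\alpha, \beta \in V\Lambda$, put $\Gamma' := (\Omega, (\alpha,\beta)^G)$ and $\Lambda' := (V\Lambda, (\alpha,\beta)^H)$. Then $\Lambda'$ is connected, and each of its lobes is a lobe of $\Gamma'$.
\end{lemma}

\begin{proof}
Each edge of $\Gamma'$ joins two vertices in a common lobe of $\Gamma$. Since $T$ is a tree, a path of $\Gamma'$ that left $V\Lambda$ could return only at the vertex from which it left. So a path of $\Gamma'$ between two vertices of $\Lambda$ stays in $V\Lambda$. Moreover, if $\alpha^g, \beta^g \in V\Lambda$, then $\Lambda^g$ and $\Lambda$ share two vertices, and $g \in H$. Such a path therefore lies in $\Lambda'$. It follows that $\Lambda'$ is connected, because $\Gamma'$ is, and that $\Lambda'$ contains every cycle of $\Gamma'$ with which it shares an edge.
\end{proof}

The conclusion of the next lemma is known from \cite{smith:digraphs}, where non-regularity is proved by reducing words in two point stabilisers. A labelling of the vertices does the same work.

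\begin{lemma} \label{lemma:lobe_group}
The lobe $\Lambda$ has at least three vertices, and $H$ is primitive but not regular on $V\Lambda$.
\end{lemma}

\begin{proof}
Suppose that $\Lambda$ is a single edge or a directed cycle. Then, for some $p \geq 2$, the vertices of each lobe can be labelled by integers modulo $p$ so that the label increases by one along every arc. Adding a suitable constant on each lobe, working outwards in $T$, we obtain such a labelling of $\Gamma$. It is unique up to an additive constant, so $G$ preserves the partition of the infinite set $\Omega$ into its $p$ label classes. This contradicts primitivity. In particular $|V\Lambda| \geq 3$.

An $H$-invariant equivalence relation on $V\Lambda$ that relates two distinct vertices is universal, since the corresponding digraph $\Lambda'$ of Lemma~\ref{lemma:replace} is connected. Being transitive on the arcs of $\Lambda$, the group $H$ has at most two orbits on $V\Lambda$, so this applies to the relation of lying in the same orbit. Hence $H$ is transitive, and then primitive. If it were regular, it would induce a cyclic group of prime order, and $\Lambda$ would be a directed cycle.
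\end{proof}

The last lemma is the inequality on which both existence and uniqueness depend. Its final assertion is closely related to \cite[Theorem 2.5]{smith:digraphs}.

\begin{lemma} \label{lemma:inequality}
If $\alpha \in V\Lambda$ and $\gamma \in \Omega \setminus \{\alpha\}$, then
\[ m(\Gamma) = |G_\alpha : H_\alpha| < |\gamma^{G_\alpha}|. \]
In particular, $H_\alpha$ does not fix $\gamma$.
\end{lemma}

\begin{proof}
As $G$ is transitive on lobes and $H$ is transitive on $V\Lambda$, the group $G_\alpha$ is transitive on the lobes containing $\alpha$. This gives the equality. It also allows us to assume, on replacing $\gamma$ by an image under $G_\alpha$, that the path in $T$ from $\alpha$ to $\gamma$ begins $\alpha, \Lambda, \beta$ for some vertex $\beta$. Then $G_{\alpha,\gamma} \leq H_{\alpha,\beta}$, and $H_{\alpha,\beta}$ is a proper subgroup of $H_\alpha$ by Lemma~\ref{lemma:lobe_group}. Taking indices in $G_\alpha$ gives the inequality.
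\end{proof}

Looking for a cut vertex inside a lobe, as we now do, is M\"oller's idea. Smith \cite{smith:structure} also uses subdegrees to halt a process of this kind.

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
Orbital digraphs with connectivity one exist by Lemma~\ref{lemma:cut_vertex}, and Lemma~\ref{lemma:inequality} bounds all their numbers $m(\Gamma)$ by a single subdegree. Choose $\Gamma$ with $m(\Gamma)$ as large as possible.

Suppose that a lobe $\Lambda$ has more than one end. The group induced on $V\Lambda$ by $H = G_{\{\Lambda\}}$ is primitive, has finite subdegrees, and has $\Lambda$ as an orbital digraph. By Lemma~\ref{lemma:cut_vertex} it has an orbital digraph $\Lambda'$ with $m(\Lambda') \geq 2$. Form $\Gamma'$ as in Lemma~\ref{lemma:replace}. The vertex set of each lobe of $\Gamma$ at a point $\alpha$ carries a copy of $\Lambda'$, and so contains at least two lobes of $\Gamma'$ at $\alpha$. Thus $m(\Gamma') \geq 2m(\Gamma)$, contrary to our choice.

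Hence $\Gamma$ is canonical. The other assertions follow from Lemma~\ref{lemma:lobe_group}, because $G \leq \aut \Gamma$ is transitive on lobes and $H$ induces a subgroup of $\aut \Lambda$.
\end{proof}

\section{Uniqueness}

Two orbital digraphs are {\em equivalent} if their lobes have the same vertex sets; they then have the same number of lobes at each vertex. To prove that canonical digraphs are equivalent, Smith \cite[\S 4]{smith:orbital} first matches up the ends that lie in their lobes. He then finds a centre for each lobe of one digraph in the tree of the other, using a theorem of Tits for finite lobes, and finally compares stabilisers and distances in the two trees. We replace all three steps by the following count, which also appears to be new. It treats finite and infinite lobes together.

\begin{lemma} \label{lemma:inseparable}
Let $\Lambda$ be a lobe of a canonical orbital digraph of $G$, and let $\Gamma'$ be any orbital digraph of $G$. Then no vertex separates two vertices of $\Lambda$ in $\Gamma'$.
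\end{lemma}

\begin{proof}
Suppose that two components $A$ and $B$ of $\Gamma' \setminus \{\gamma\}$ both meet $V\Lambda$, and name them so that
\[ |A \cap V\Lambda| \leq |B \cap V\Lambda|. \]
By Lemma~\ref{lemma:same_cuts}, only finitely many edges of $\Lambda$ leave $A \cap V\Lambda$. This set is therefore finite, for otherwise it would be a cut of $\Lambda$.

Pick $\alpha \in A \cap V\Lambda$. By Lemma~\ref{lemma:inequality}, some $h \in G_{\{\Lambda\}}$ fixes $\alpha$ and moves $\gamma$. Then $A^h$ is the component of $\Gamma' \setminus \{\gamma^h\}$ containing $\alpha$. The vertices $\gamma$ and $\gamma^h$ are equally far from $\alpha$ in $\Gamma'$, so a shortest path from $\alpha$ to either of them avoids the other. Hence $\gamma^h \in A$ and $\gamma \in A^h$.

The set $B \cup \{\gamma\}$ is connected in $\Gamma'$, avoids $\gamma^h$ and meets $A^h$, so it lies in $A^h$. Since $A^h$ also contains $\alpha$, which is not in $B$,
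\[ |A \cap V\Lambda| = |A^h \cap V\Lambda| \geq |B \cap V\Lambda| + 1. \]
As $A \cap V\Lambda$ is finite, this contradicts the way $A$ and $B$ were named.
\end{proof}

\begin{thm} {\normalfont(\cite[Theorem 4.4]{smith:orbital})} \label{thm:uniqueness}
Any two canonical orbital digraphs of $G$ are equivalent.
\end{thm}

\begin{proof}
By Lemma~\ref{lemma:inseparable}, the vertex set of a lobe of either digraph lies in a lobe of the other. No lobe has its vertex set inside another lobe of the same digraph, so these inclusions are equalities.
\end{proof}

The list of all canonical orbital digraphs follows at once.

\begin{thm} {\normalfont(\cite[Theorem 4.5]{smith:orbital})} \label{thm:list}
Let $\Lambda$ be a lobe of a canonical orbital digraph of $G$, and let $H := G_{\{\Lambda\}}$. The canonical orbital digraphs of $G$ are exactly the digraphs $\Gamma' = (\Omega, (\alpha,\beta)^G)$ with $\alpha$ and $\beta$ distinct vertices of $\Lambda$. The lobes of $\Gamma'$ are the images under $G$ of $\Lambda' = (V\Lambda, (\alpha,\beta)^H)$.
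\end{thm}

\begin{proof}
By Theorem~\ref{thm:uniqueness}, every canonical orbital digraph has an arc inside $V\Lambda$, and so has this form. Conversely, Lemma~\ref{lemma:same_cuts}, applied to the group induced by $H$ on $V\Lambda$, shows that $\Lambda'$ has no cut, and therefore no cut vertex. By Lemma~\ref{lemma:replace} it is a lobe of $\Gamma'$. Since $V\Lambda \neq \Omega$ and $G$ is transitive on the lobes of $\Gamma'$, this digraph is canonical.
\end{proof}

\section{The structure of the group}

For completeness we recover Smith's decomposition of $G$, by his argument. Only here do we quote a further theorem.

\begin{thm} {\normalfont(\cite[Chapter I, Theorem 6]{serre})} \label{thm:serre}
Let a group $K$ act on a tree with one orbit on edges and two orbits on vertices. If $x$ and $y$ are adjacent, then $K \cong K_x \ast_{K_{x,y}} K_y$. \qed
\end{thm}

\begin{thm} {\normalfont(\cite[Theorem 5.2]{smith:orbital})}
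Suppose that $G$ has more than one end. Let $\alpha$ be a vertex of a lobe $\Lambda$ of a canonical orbital digraph, and let $H := G_{\{\Lambda\}}$. Then
\[ G \cong G_\alpha \ast_{H_\alpha} H, \]
and $H_\alpha$ is a non-trivial maximal subgroup of $H$ whose only fixed point in $\Omega$ is $\alpha$.
\end{thm}

\begin{proof}
The group $G$ has two orbits on the vertices of $T$, namely the points and the lobes. It is transitive on the edges of $T$, since $H$ is transitive on $V\Lambda$. Apply Theorem~\ref{thm:serre} to the edge joining $\alpha$ to $\Lambda$. The assertions about $H_\alpha$ follow from Lemmas~\ref{lemma:lobe_group} and~\ref{lemma:inequality}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bergman} G.~M.~Bergman, On groups acting on locally finite graphs, {\em Ann. of Math.} {\bf 88} (1968), 335--340.

\bibitem{bowditch} B.~H.~Bowditch, Groups acting on Cantor sets and the end structure of graphs, {\em Pacific J. Math.} {\bf 207} (2002), 31--60.

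\bibitem{dicks} W.~Dicks, An improved proof of the Almost Stability Theorem, arXiv:1811.00913.

\bibitem{dicks_dunwoody} W.~Dicks and M.~J.~Dunwoody, {\em Groups acting on graphs}, Cambridge University Press, 1989.

\bibitem{diestel} R.~Diestel, {\em Graph theory}, third edition, Springer, 2005.

\bibitem{dunwoody} M.~J.~Dunwoody, Cutting up graphs, {\em Combinatorica} {\bf 2} (1982), 15--23.

\bibitem{kron} B.~Kr\"on, Cutting up graphs revisited -- a short proof of Stallings' structure theorem, arXiv:1003.1096.

\bibitem{moller} R.~G.~M\"oller, Primitivity and ends of graphs, {\em Combinatorica} {\bf 14} (1994), 477--484.

\bibitem{moller_vonk} R.~G.~M\"oller and J.~Vonk, Normal subgroups of groups acting on trees and automorphism groups of graphs, arXiv:1209.3625.

\bibitem{serre} J.-P.~Serre, {\em Trees}, Springer, 1980.

\bibitem{smith:orbital} S.~M.~Smith, Orbital digraphs of infinite primitive permutation groups, {\em J. Group Theory} {\bf 10} (2007); arXiv:math/0611758. Numbering follows the arXiv text.

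\bibitem{smith:digraphs} S.~M.~Smith, Infinite primitive directed graphs, {\em J. Algebraic Combin.} {\bf 31} (2010), 131--141; arXiv:math/0602011.

\bibitem{smith:structure} S.~M.~Smith, The structure of primitive permutation groups with finite suborbits and t.d.l.c.\ groups admitting a compact open subgroup that is maximal, arXiv:1910.13624.

\bibitem{thomassen_woess} C.~Thomassen and W.~Woess, Vertex-transitive graphs and accessibility, {\em J. Combin. Theory Ser. B} {\bf 58} (1993), 248--268.

\end{thebibliography}

\end{document}
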